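\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0.2em,topsep=0.4em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathsf F}
\newcommand{\G}{\mathsf G}
\newcommand{\N}{\mathsf N}
\newcommand{\Set}{\mathbf{Set}}
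\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\bas}[1]{\langle #1\rangle}
\title{\bfseries Noetherian forms with prescribed exact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The homomorphism theorems of a noetherian form depend on the
containments between its kernels and its images. The existence theorem of
Dayaram, Janelidze and van Niekerk prescribes the factorization system of a
form, but does not control these containments. In this paper we solve the
existence problem with the containments prescribed, over an arbitrary
category. Six self-dual axioms are necessary and sufficient, and each model
of the axioms is realized by a canonical form with the smallest possible
complete fibres. For a class of categories including topological spaces,
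varieties and Grothendieck toposes, one form realizes all possible
containments at once; for general categories this is false. We also show
that, once exact sequences are to be retained, neither modularity nor any
other nontrivial lattice identity can in general be imposed on the fibres.
\end{abstract}

\section{Introduction}

Noetherian forms provide a self-dual setting for the isomorphism theorems
\cite{GJ} and for the diagram lemmas of homological algebra \cite{DGJRV}.
Each object carries a lattice of clusters, which can be moved forwards and
backwards along morphisms as subgroups can. The hypotheses of the theorems
are inequalities between kernels, images, and the clusters obtained by
chasing them through a diagram. Exactness of a sequence is the basic example.

Existence of such forms has been established in increasing generality.
Janelidze and van Niekerk \cite{JVN} treated toposes. They also described
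the factorization systems underlying a special class of forms, in which every
cluster decomposes into a normal and a conormal part. Van Niekerk \cite{VN}
treated varieties of algebras. Dayaram, Janelidze and van Niekerk then proved
that a proper factorization system is induced by a noetherian form exactly
when there is a transfer functor to $\Set$, and that the form can then be
chosen with modular fibres \cite[Theorems~3.8, 3.12 and~3.23]{DJN}. As they
point out, their results leave the relative position of subobjects and
quotients undetermined. Much can be lost in this way. In a form transferred
from $\Set$, the quotient in every short exact sequence is an isomorphism,
even when the base category is abelian (Proposition~\ref{prop:set}).

The present paper strengthens their existence theorem so that it controls
this information. We record the objects whose fibres are trivial, and the
pairs consisting of a quotient $e$ and an embedding $m$ with
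$\Ker e\le\Img m$. These data determine all containments between kernels and
images, in both directions. Our main result, Theorem~\ref{thm:main}, is that
\emph{such data come from a noetherian form if and only if they satisfy the
six axioms of Definition~\ref{def:comparison}, subobjects have binary
intersections, quotients have binary cointersections, and both form sets}.
No auxiliary functor occurs in this condition. We call a model of the axioms
a \emph{comparison}. The theorem is also a classification: comparisons
correspond bijectively to isomorphism classes of those noetherian forms whose
fibres are the Dedekind--MacNeille completions of their chased clusters.
Existence with nothing prescribed is the special case of the least comparison.

At the other extreme, one may ask for a form in which as many hypotheses as
possible are satisfied. This gives a precise version of the question of a
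best form, discussed in the introduction of \cite{DJN}. Under stability
assumptions which hold for topological spaces, varieties and Grothendieck
toposes, there is a greatest comparison, described by a hereditary short five
property (Theorem~\ref{thm:greatest}). We compute it for spaces, and use it
to decide when the kernel--cokernel pairs of such a category, if it is
pointed, are the short exact sequences of a form. An eleven-element lattice
shows that a greatest comparison need not exist in general. This notion is
defined differently from the optimality studied in \cite{JVN,DJK}, which asks
for a form that is a subform of all the others. Finally, we show that the
modular replacement of \cite{DJN} cannot be made to retain exact sequences,
even if modularity is weakened to an arbitrary nontrivial lattice identity
(Theorem~\ref{thm:loops}).

The proof builds a form out of formal chases. Chasing along zigzags and
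completing zigzags by squares come from Goswami and Janelidze \cite{GJ}, and
our last axiom is related to their restricted modular law. The set-valued
functor in the construction is modelled on the cluster-set functor of
\cite[Theorem~3.11]{DJN}. The notation for residuals is borrowed from
rewriting theory \cite{Levy}, and the main relation between formal chases
resembles the relation in Quillen's $Q$-construction \cite{Quillen}.

\section{Preliminaries}

\paragraph{Conventions.}
Size is measured in a fixed universe, as in \cite{DJN}; hom-sets and fibres
are small. Given a proper factorization system $(\E,\M)$, the members of $\E$
are called \emph{quotients} and denoted by $d,e$, and the members of $\M$ are
called \emph{embeddings} and denoted by $m,n$. We write $m\le n$ when $m$
factors through $n$, and $d\le e$ when $e$ factors through $d$. The
associated equivalences are written $\cong$. Thus $1_X$ is the greatest
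embedding into $X$ and the least quotient of $X$.

\subsection{Noetherian forms}

We follow the presentation in \cite[Section~2]{DJN}. Suppose that each object
$X$ of $\C$ is given a bounded lattice $\Lambda_X$ of \emph{clusters}, and
each morphism $f:X\to Y$ is given, functorially, an adjunction
$f_!:\Lambda_X\rightleftarrows\Lambda_Y:f^*$. Put $\Img f=f_!\top$ and
$\Ker f=f^*\bot$. These data are a \emph{noetherian form} if:
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item $f^*f_!S=S\vee\Ker f$ and $f_!f^*T=T\wedge\Img f$;
\item every $f$ factors as $me$, where $m$ has image $\Img f$ and is
universal among morphisms with image below $\Img f$, and $e$ has kernel
$\Ker f$ and is universal among morphisms with kernel above $\Ker f$;
\item a join of two kernels is a kernel, and a meet of two images is an image.
\end{enumerate}
The following facts are recalled from \cite[Lemmas~2.1--2.3]{DJN}.

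\begin{lemma}\label{lem:basic}
In a noetherian form, the universal morphisms in \textup{(N2)} constitute a
proper factorization system, said to be induced by the form. Its embeddings
are the morphisms with kernel $\bot$, and its quotients are those with image
$\top$. The map $m_!$ is an isomorphism onto ${\downarrow}\Img m$ with inverse
$m^*$, and $e^*$ is an isomorphism onto ${\uparrow}\Ker e$ with inverse $e_!$.
Two embeddings $m,n$ into $X$ have a pullback, whose diagonal has image
$\Img m\wedge\Img n$. Two quotients $e,d$ of $X$ have a pushout, whose
diagonal has kernel $\Ker e\vee\Ker d$.
\end{lemma}

Call a proper factorization system \emph{admissible} if these pullbacks and
pushouts exist and every object has, up to $\cong$, only a set of embeddings
into it and a set of quotients. The system induced by a form is admissible,
because $m$ and $e$ are determined up to $\cong$ by $\Img m$ and $\Ker e$.

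An object is \emph{null} in a form if its fibre has one element. A composable
pair $f,g$ is \emph{exact} if $\Img f=\Ker g$. A quotient $e$ and an embedding
$m$ form a \emph{short exact sequence} if $\Img m=\Ker e$.

\subsection{Steps and residuals}

Fix an admissible system. A \emph{step at $X$} is an embedding into $X$ or a
quotient of $X$, with its kind recorded. Its \emph{end} is, respectively, its
domain or its codomain. Two steps $a,b$ at $X$ determine a square, which is a
pullback, a factorization of $em$, or a pushout:
\[
\begin{tikzcd}
\cdot\ar[r,"m/n"]\ar[d,"n/m"']&\cdot\ar[d,"n"]\\
\cdot\ar[r,"m"']&X
\end{tikzcd}
\qquad
\begin{tikzcd}
\cdot\ar[r,"m"]\ar[d,"e/m"']&X\ar[d,"e"]\\
\cdot\ar[r,"m/e"']&\cdot
\end{tikzcd}
\qquad
\begin{tikzcd}
X\ar[r,"d"]\ar[d,"e"']&\cdot\ar[d,"e/d"]\\
\cdot\ar[r,"d/e"']&\cdot
\end{tikzcd}
\]
The \emph{residual} $b/a$ is a step at the end of $a$, of the same kind as
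$b$. The steps $a/b$ and $b/a$ have a common end, and the square is unique up
to an isomorphism of that object. For instance, $m/e$ is the image of $m$
under $e$, and $e/m$ is the restriction of $e$ to $m$. We may take $a/a$ and
$1/a$ to be identities, and $b/1=b$. If $a'$ is a step at the end of $a$, of
the same kind as $a$, we write $a;a'$ for the composite step.

\begin{lemma}\label{lem:paste}
Let $a,b,c$ be steps at one object, for an admissible system.
\begin{enumerate}
\item The square of $a;a'$ and $b$ can be chosen so that
\[
 b/(a;a')=(b/a)/a',\qquad (a;a')/b=(a/b);\bigl(a'/(b/a)\bigr).
\]
\item The residual $b/a$ is monotone in $b$. The step $m/n$ is invertible
exactly when $n\le m$, and $d/e$ is invertible exactly when $d\le e$.
\item If $a,b$ are of the same kind, then $a;(b/a)=b;(a/b)$ and
$(c/a)/(b/a)\cong(c/b)/(a/b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pullbacks and pushouts can be pasted. So can factorization squares, since
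both classes are closed under composition. This gives (i). Of two comparable
steps, one has the form $b$ and the other the form $b;b'$, so (i) gives
monotonicity. The rest of (ii) follows from the universal properties. In
(iii) the first equation is commutativity of the square, and the second
follows from it by (i).
\end{proof}

The composite in (iii) is written $m\wedge n$ for embeddings and $e\vee d$ for
quotients. In a noetherian form we extend the notation to clusters by putting
\[
 m\cdot S=m_!S,\qquad e\cdot S=e^*S,\qquad S/m=m^*S,\qquad S/e=e_!S.
\]

\begin{lemma}\label{lem:transport}
In a noetherian form, let $a,b$ be steps at one object and let $S$ be a
cluster of the end of $b$. Then $\bot/a=\bot$, $\top/a=\top$, and
\[
 (b\cdot S)/a=(b/a)\cdot\bigl(S/(a/b)\bigr).
\]
In particular, $(\Img m)/a=\Img(m/a)$ and $(\Ker e)/a=\Ker(e/a)$.
\end{lemma}
\begin{proof}
The first two equations follow from adjointness and Lemma~\ref{lem:basic}. For
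steps of different kinds the third is functoriality. For two embeddings,
apply the injective map $a_!$. The left side becomes $b_!S\wedge\Img a$. The
right side becomes $b_!(S\wedge\Img(a/b))=b_!S\wedge\Img(a\wedge b)$, which is
the same cluster. The case of two quotients is dual.
\end{proof}

\section{The realization of comparisons}

\subsection{Definition and necessity}

\begin{definition}\label{def:comparison}
A \emph{comparison} on an admissible system consists of a class $\Z$ of
objects and, for each $X$, a relation $e\lhd m$ between quotients of $X$ and
embeddings into $X$, subject to the following axioms.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $\Z$ is closed under isomorphism, and every step at an object of $\Z$ is
invertible.
\item $1_X\lhd m$ and $e\lhd1_X$; if $d\le e\lhd m\le n$, then $d\lhd n$.
\end{enumerate}
Whenever $e\lhd m$, and for all steps $a,d,n$ at the same object:
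\begin{enumerate}[label=\textup{(C\arabic*)},start=3]
\item $e/a\lhd m/a$.
\item $d/e\lhd m/e$ implies $d\lhd m$, and $e/m\lhd n/m$ implies $e\lhd n$.
\item If $m/e$ is invertible then so is $m$, and if $e/m$ is invertible then
so is $e$.
\item $(a/e)/(m/e)\cong(a/m)/(e/m)$.
\end{enumerate}
Comparisons are ordered by inclusion of both components.
\end{definition}

Axiom (C5) is a form of the short five lemma. Composing both sides of (C6)
with $m/e$ when $a=n$, and with $e/m$ when $a=d$, shows by
Lemma~\ref{lem:paste} that (C6) is equivalent to the pair of identities
\begin{equation}\label{eq:dedekind}
 (m\wedge n)/e\cong(m/e)\wedge(n/e),\qquad
 (e\vee d)/m\cong(e/m)\vee(d/m).
\end{equation}
The first is symmetric in $m$ and $n$. It is therefore also equivalent to the
case $a=n$ of
\begin{equation}\label{eq:cube}
 (m/e)/(a/e)\cong(m/a)/(e/a).
\end{equation}
When $a$ is a quotient, \eqref{eq:cube} always holds, by
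Lemma~\ref{lem:paste}(iii).

\begin{proposition}[The comparison of a form]\label{prop:necessity}
Let $\F$ be a noetherian form. Let $\Z$ be its class of null objects, and let
$e\lhd m$ mean $\Ker e\le\Img m$. Then $(\Z,\lhd)$ is a comparison on the
induced system. Moreover, $\Img m\le\Ker e$ exactly when the end of $m/e$
belongs to $\Z$.
\end{proposition}
\begin{proof}
Axioms (C1) and (C2) follow from Lemma~\ref{lem:basic}, and (C3) from
Lemma~\ref{lem:transport}. Let $e\lhd m$. Then (N1) gives
$e^*\Img(m/e)=\Img m$, so $S/e\le\Img(m/e)$ implies $S\le\Img m$. Taking
$S=\Ker d$ and $S=\top$ gives the first halves of (C4) and (C5). Also
\[
 n^*\Img m=n^*e^*\Img(m/e)=(e/n)^*(n/e)^*\Img(m/e).
\]
Applying $(e/n)_!$ gives \eqref{eq:cube} for $a=n$, and hence the first
identity in \eqref{eq:dedekind}. The remaining halves are dual. Finally,
$\Img m\le\Ker e$ means that $(m/e)_!\top=\bot$, and $(m/e)_!$ is injective.
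\end{proof}

Thus the comparison of a form determines its exact sequences. To state the
uniqueness part of the converse, we single out the forms with no superfluous
clusters.

\begin{definition}
The \emph{chased clusters} of a noetherian form constitute the smallest family
that contains every $\bot$ and $\top$ and is closed under all $f_!$ and $f^*$.
The form is \emph{tight} if its fibres are complete and every cluster is both
a join and a meet of chased clusters.
\end{definition}

Images, kernels, and joins $\Ker e\vee\Img m=e^*e_!\Img m$ are chased, as are
the corresponding meets. Hence the standard forms of semi-abelian and Grandis
exact categories, and the forms of toposes in \cite{JVN}, are tight whenever
their fibres are complete.

\subsection{Terms and a functor to sets}\label{sec:terms}

Fix a comparison $(\Z,\lhd)$ on an admissible system. The \emph{terms over
$X$} are the two constants $\bot_X,\top_X$ and the formal expressions
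$a\cdot t$, where $a$ is a step at $X$ and $t$ is a term over its end. A term
is thus a finite string of steps followed by a constant. We identify terms
over $X$ that differ by isomorphisms of the successive ends commuting with the
steps. By admissibility and induction on length, the terms over $X$ form a
set. All inductions on terms below are on length.

For a term $t$ over $X$ and a step $a$ at $X$, define a term $t/a$ over the
end of $a$ by
\begin{equation}\label{eq:residual}
 \bot/a=\bot,\qquad\top/a=\top,\qquad
 (b\cdot t)/a=(b/a)\cdot\bigl(t/(a/b)\bigr).
\end{equation}
Another choice of square changes only the common end, by an isomorphism, so
this is well defined. Induction and Lemma~\ref{lem:paste}(i) give $t/1=t$ and
$(t/a)/a'=t/(a;a')$.

Let $\approx$ be the least equivalence relation on terms that is preserved by
prefixing a step and satisfies:
\begin{enumerate}[label=\textup{(R\arabic*)}]
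\item $1\cdot t\approx t$ for an identity step of either kind, and
$a\cdot a'\cdot t\approx(a;a')\cdot t$ for steps of the same kind;
\item $m\cdot(e/m)\cdot t\approx e\cdot(m/e)\cdot t$ whenever $e\lhd m$;
\item $m\cdot\bot\approx\bot$, $e\cdot\top\approx\top$, and
$\bot_Z\approx\top_Z$ for $Z\in\Z$.
\end{enumerate}
We have $(a\cdot t)/a=1\cdot t\approx t$. If $a$ is invertible, then also
$a\cdot(t/a)=1\cdot t\approx t$.

\begin{lemma}\label{lem:functor}
If $s\approx t$, then $s/a\approx t/a$. The sets $PX$ of $\approx$-classes of
terms over $X$ form a functor $P:\C\to\Set$, with $P(me)(t)=m\cdot(t/e)$.
It sends embeddings to injections and quotients to surjections, and every
$Pf$ preserves $\bot$.
\end{lemma}
\begin{proof}
By \eqref{eq:residual} and induction on the length of a prefix, it suffices to
check the generating relations. For (R1) use Lemma~\ref{lem:paste}(i), and for
(R3) use (C1). For (R2), axiom (C6) lets us choose the squares so that
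$(a/m)/(e/m)$ and $(a/e)/(m/e)$ are the same step $\bar a$. The residuals of
the two sides are then
\[
 (m/a)\cdot e'\cdot(t/\bar a),\qquad (e/a)\cdot m'\cdot(t/\bar a),
\]
where $e'=(e/m)/(a/m)$ and $m'=(m/e)/(a/e)$. If $a$ is an embedding, we have
the following equalities of composites in $\C$:
\[
 (a/e)(e/a)(m/a)=em(a/m)=(m/e)(e/m)(a/m)=(m/e)\bar ae'=(a/e)m'e'.
\]
Cancelling $a/e$ gives $(e/a)(m/a)=m'e'$. If $a$ is a quotient, the same
equation follows dually. Thus $e',m'$ complete the square of $e/a$ and $m/a$.
Since $e/a\lhd m/a$ by (C3), the two residuals are related by (R2).

Consequently $Pf$ is well defined. For $f=me$ and $g=nd$ we have
$gf=n(m/d)(d/m)e$, and
\[
 Pg(Pf(t))=n\cdot(m/d)\cdot\bigl((t/e)/(d/m)\bigr)\approx P(gf)(t).
\]
Identities are preserved by (R1). The last assertions follow from
$(a\cdot t)/a\approx t$ and (R3).
\end{proof}

The essential point is that $\approx$ does not identify too much. We prove
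this with two invariants. Say that a term \emph{vanishes} if all its quotient
steps are invertible and its constant is either $\bot$, or $\top_Z$ with
$Z\in\Z$. For a term $t$ over $X$ and an embedding $n$ into $X$, define
$t\prec n$ recursively:
\begin{equation}\label{eq:prec}
\begin{aligned}
 &\bot\prec n\ \text{always},&\qquad
 m\cdot t\prec n&\iff t\prec n/m,\\
 &\top\prec n\iff n\text{ is invertible},&
 e\cdot t\prec n&\iff e\lhd n\ \text{and}\ t\prec n/e.
\end{aligned}
\end{equation}
By (C2), (C3) and induction, this relation is invariant under isomorphisms,
and $t\prec1$ for every $t$.

\begin{lemma}\label{lem:invariants}
Let $t$ be a term over $X$ and $n$ an embedding into $X$.
\begin{enumerate}
\item $t\approx\bot$ if and only if $t$ vanishes.
\item The class of $t$ lies in the range of $Pn$ if and only if $t\prec n$.
\item If $e\lhd n$ and $t/e\prec n/e$, then $t\prec n$.
\end{enumerate}
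\end{lemma}
\begin{proof}
(i) Vanishing is invariant under (R1), because a composite of quotients is
invertible exactly when both factors are. It is invariant under (R2) by (C5),
and under (R3) by (C1). Prefixing a step respects this invariance. Conversely,
in a vanishing term we can replace the constant by $\bot$ and then delete the
steps from right to left.

(ii) We first show that $\prec$ is invariant under $\approx$. By the recursion,
it is enough to check the generating relations, for all $n$. In (R1),
identities are covered by (C2) and composites of embeddings by
Lemma~\ref{lem:paste}(i). For composites of quotients we need in addition
\[
 (e;d)\lhd n\iff e\lhd n\ \text{and}\ d\lhd n/e.
\]
Since $e\le e;d$ and $(e;d)/e\cong d$, this follows from (C2)--(C4). For the
two sides of (R2), the conditions are respectively
\[
 e/m\lhd n/m\ \text{and}\ t\prec(n/m)/(e/m),\qquad\quad
 e\lhd n\ \text{and}\ t\prec(n/e)/(m/e).
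\]
They are equivalent by (C3), (C4) and (C6). In (R3), $m\cdot\bot\prec n$ always
holds. The condition $e\cdot\top\prec n$ says that $e\lhd n$ and $n/e$ is
invertible; by (C5) and (C2) this means that $n$ is invertible. Over an object
of $\Z$, every $n$ is invertible.

Now $n\cdot s\prec n$ for every $s$, since $s\prec1$. This proves one
implication. For the other, we show by induction that $t\prec n$ implies
$t\approx n\cdot(t/n)$. This is clear for constants. If $t=b\cdot s$, then
$s\prec n/b$, so
\[
 t\approx b\cdot(n/b)\cdot\bigl(s/(n/b)\bigr)
 \approx n\cdot(b/n)\cdot\bigl(s/(n/b)\bigr)=n\cdot(t/n).
\]
The middle relation uses (R1) if $b$ is an embedding. If $b$ is a quotient,
then $b\lhd n$ and it uses (R2).

(iii) Induct on $t$. For $\bot$ there is nothing to prove, and for $\top$ use
(C5). Let $t=b\cdot s$. The hypothesis and \eqref{eq:cube} give
\[
 s/(e/b)\prec(n/e)/(b/e)\cong(n/b)/(e/b).
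\]
As $e/b\lhd n/b$, induction gives $s\prec n/b$. If $b$ is a quotient, the
hypothesis also gives $b/e\lhd n/e$, so $b\lhd n$ by (C4). In either case
$t\prec n$.
\end{proof}

\subsection{Closed sets and the noetherian axioms}

To each term $t$ over $X$ assign a subset $\bas t\subseteq PX$ by
\[
 \bas\bot=\{\bot\},\quad\bas\top=PX,\quad
 \bas{m\cdot t}=Pm\bas t,\quad\bas{e\cdot t}=(Pe)^{-1}\bas t.
\]
Call a subset of $PX$ \emph{closed} if it is an intersection of such sets.
Every closed set contains $\bot$. When discussing elements of $PX$, we do not
distinguish a term from its class.

\begin{lemma}\label{lem:closed}
The closed sets have the following properties.
\begin{enumerate}
\item They are stable under inverse images along all $Pf$ and under direct
images along all $Pm$. For an embedding $n$, one has
$(Pn)^{-1}\bas t=\bas{t/n}$.
\item If a closed set $U$ contains an element $e\cdot s$, then $U=(Pe)^{-1}V$
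for some closed set $V$.
\item $\bas t$ is the least closed set containing $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We prove the formula by induction. For constants it follows from
Lemma~\ref{lem:functor}, and for $t=e\cdot s$ from $en=(n/e)(e/n)$. For
$t=m\cdot s$ it suffices that $P$ sends the square of $m,n$ to a pullback.
Suppose $n\cdot x=m\cdot y$, and put $z=y/(n/m)$. Taking residuals along $n$
gives $x=(m/n)\cdot z$. Then $m\cdot y=m\cdot(n/m)\cdot z$ by (R1), so
$y=(n/m)\cdot z$, as required.

Inverse images along $Pe$ and direct images along $Pm$ preserve the sets
$\bas t$ by definition. The assertion for closed sets follows, since inverse
images preserve intersections and injections preserve intersections of
nonempty families.

(ii) It suffices to treat $U=\bas t$, and we induct on $t$. The case $t=\top$
is clear. If $t=\bot$, then $e\cdot s$ vanishes, so $e$ is invertible and
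$V=\{\bot\}$ will do. Let $t=b\cdot r$. For either kind of $b$, the set
$\bas r$ contains $(e\cdot s)/b=(e/b)\cdot(s/(b/e))$. By induction,
$\bas r=P(e/b)^{-1}W$ with $W$ closed. If $b$ is a quotient, take
$V=P(b/e)^{-1}W$.

If $b=m$ is an embedding, take $V=P(m/e)W$. Commutativity of the square gives
$U\subseteq(Pe)^{-1}V$. Since $e\cdot s$ lies in the range of $Pm$,
Lemma~\ref{lem:invariants}(ii) gives $e\lhd m$. Now suppose that
$x/e=(m/e)\cdot w$ with $w\in W$. By Lemma~\ref{lem:invariants}(ii) and (iii),
$x=m\cdot y$ for some $y$. Injectivity of $P(m/e)$ gives $y/(e/m)=w$. Hence
$y\in\bas r$ and $x\in U$.

(iii) We first observe that $\top\in\bas r$ implies $\bas r=PX$. If $r=\bot$,
then $X\in\Z$ by Lemma~\ref{lem:invariants}(i), and all terms over $X$ vanish
by (C1). If $r=b\cdot r'$, then $\top=\top/b\in\bas{r'}$; moreover, if $b$ is
an embedding then $\top\prec b$, so $b$ is invertible. The observation follows
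by induction.

This settles (iii) for constants. If $s\in\bas s$, then
$b\cdot s\in\bas{b\cdot s}$. If a closed set $U$ contains $m\cdot s$, then the
closed set $(Pm)^{-1}U$ contains $s$, and hence $\bas s$ by induction. If $U$
contains $e\cdot s$, then the set $V$ of (ii) contains $s$, and hence
$\bas s$. In both cases $U\supseteq\bas{b\cdot s}$.
\end{proof}

\begin{proposition}\label{prop:construction}
Let $(\Z,\lhd)$ be a comparison on an admissible system $(\E,\M)$. Let
$\Lambda_X$ be the lattice of closed subsets of $PX$, let $f^*=(Pf)^{-1}$, and
let $f_!U$ be the least closed set containing $Pf(U)$. These data constitute a
tight noetherian form $\N$ which induces $(\E,\M)$ and has comparison
$(\Z,\lhd)$.
\end{proposition}
\begin{proof}
The fibres are complete lattices with bottom $\{\bot\}$, and $f_!\dashv f^*$.
Inverse images are functorial, and hence so are their left adjoints.

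\emph{Axiom \textup{(N1)}.}
By Lemma~\ref{lem:closed}(i), $m_!$ is the direct image along the injection
$Pm$. Thus $m^*m_!U=U$ and $m_!m^*V=V\cap\Img m$. Since $Pe$ is surjective,
$e_!e^*V=V$. The set $\Ker e$ contains $e\cdot\bot$, so
Lemma~\ref{lem:closed}(ii) gives $U\vee\Ker e=e^*V$ for some $V$. Applying
$e_!$ shows that $V=e_!U$. For $f=me$, these formulas give $\Ker f=\Ker e$,
$\Img f=\Img m$, and (N1).

\emph{Axiom \textup{(N2)}.}
We use Lemma~\ref{lem:invariants}. If $\Img n\subseteq\Img m$, then
$n\cdot\top\prec m$, so $m/n$ is invertible and $n\le m$. If
$\Ker e\subseteq\Ker d$, then $(e\cdot\bot)/d=(e/d)\cdot\bot$ vanishes, so
$e\le d$. By factorizing an arbitrary morphism, and using that $m$ is monic
and $e$ is epic, we obtain the universal properties in (N2) for every
$m\in\M$ and $e\in\E$. The induced system is therefore $(\E,\M)$.

\emph{Axiom \textup{(N3)}.}
Lemma~\ref{lem:closed}(i) gives
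$\Img m\cap\Img n=n_!n^*\bas{m\cdot\top}=\Img(m\wedge n)$. The closed set
$d_!\Ker e$ contains $(e/d)\cdot\bot$, so it contains $\Ker(e/d)$ by
Lemma~\ref{lem:closed}(iii). Hence $\Ker e\vee\Ker d=d^*d_!\Ker e$ contains
$\Ker(e\vee d)$. The reverse inclusion is clear.

\emph{The comparison.}
If $\Ker e\subseteq\Img m$, then $e\cdot\bot\prec m$, so $e\lhd m$. If
$e\lhd m$ and $t\in\Ker e$, then $t/e\approx\bot\prec m/e$, so $t\in\Img m$ by
Lemma~\ref{lem:invariants}(ii) and (iii). An object $X$ is null exactly when
all terms over it vanish, which by (C1) means that $X\in\Z$.

\emph{Tightness.}
The sets $\bas t$ are chased clusters. Every closed set $U$ is a meet of them
by definition, and $U=\bigvee_{t\in U}\bas t$ by Lemma~\ref{lem:closed}(iii).
\end{proof}

\subsection{The complete classification}

In any noetherian form $\F$, a term $t$ has a value $|t|=|t|_\F$, obtained by
reading $a\cdot(-)$ as an operation on clusters. Lemma~\ref{lem:transport}
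gives $|t/a|=|t|/a$. The values of terms are therefore precisely the chased
clusters. Moreover, the result of a given chase is the value of a term which
depends only on the factorization system.

\begin{proposition}\label{prop:order}
Let $\F$ and $\G$ be noetherian forms inducing the same system, and suppose
that the comparison of $\F$ is contained in that of $\G$. Then
$|s|_\F\le|t|_\F$ implies $|s|_\G\le|t|_\G$, for all terms $s,t$ over the same
object.
\end{proposition}
\begin{proof}
In any noetherian form, $m_!S\le T$ means $S\le T/m$. By
Lemma~\ref{lem:basic}, $e^*S\le T$ means that $\Ker e\le T$ and $S\le T/e$.
Induction on $s$ now shows that $|s|=\bot$ exactly when $s$ vanishes, and that
$|s|\le\Img n$ exactly when $s\prec n$, both with respect to the comparison of
the form. Furthermore, $|s|\le\top$ always holds, and
\[
 |s|\le|e\cdot t|\iff|s/e|\le|t|,\qquad
 |s|\le|m\cdot t|\iff s\prec m\ \text{and}\ |s/m|\le|t|.
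\]
Vanishing and $\prec$ are preserved when the comparison is enlarged, so the
assertion follows by induction on $t$.
\end{proof}

The next theorem refines the existence characterization
\cite[Theorem~3.12]{DJN}.

\begin{theorem}[Realization and classification]\label{thm:main}
Let $\C$ be a category with a proper factorization system $(\E,\M)$. Let $\Z$
be a class of objects, and for each object $X$ let $\lhd$ be a relation
between quotients of $X$ and embeddings into $X$. The following are
equivalent.
\begin{enumerate}
\item $\C$ has a noetherian form inducing $(\E,\M)$, whose null objects are
those of $\Z$ and in which
\[
 \Ker e\le\Img m\iff e\lhd m.
\]
\item The system is admissible, and $(\Z,\lhd)$ satisfies
\textup{(C1)--(C6)}.
\end{enumerate}
In this case there is a tight form as in \textup{(i)}, unique up to
isomorphism. Each of its fibres order-embeds in the corresponding fibre of any
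form as in \textup{(i)} with complete fibres. Thus comparisons correspond
bijectively to isomorphism classes of tight noetherian forms inducing
$(\E,\M)$.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:necessity} and~\ref{prop:construction} give the
equivalence and the existence of a tight form. Let $\F,\G$ be as in (i), with
$\F$ tight. By Proposition~\ref{prop:order}, $|t|_\F\mapsto|t|_\G$ is an
isomorphism between the posets of chased clusters over each object, and it
commutes with transport.

We use two standard facts \cite[Chapter~7]{DP}. A complete lattice with a
subset that is both join-dense and meet-dense is the Dedekind--MacNeille
completion of that subset. This completion order-embeds in every complete
lattice containing the subset. They give the assertion about order embeddings.
If $\G$ is also tight, they extend our isomorphisms to the whole fibres. The
extensions commute with each $f_!$, because $f_!$ preserves joins and the
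chased clusters are join-dense. By adjointness they commute with each $f^*$.
\end{proof}

\begin{corollary}[Prescribed exact sequences]\label{cor:exact}
Let $\mathcal S$ be a class of pairs $(e,m)$ of steps at common objects, for
an admissible system. There is a noetherian form inducing the system in which
every member of $\mathcal S$ is short exact if and only if:
\begin{enumerate}
\item for $(e,m)\in\mathcal S$, every step at the end of $m/e$ is invertible;
\item the closure of $\mathcal S$ under the rules \textup{(C2)--(C4)}
satisfies \textup{(C5)} and \textup{(C6)}.
\end{enumerate}
\end{corollary}
\begin{proof}
In such a form the objects in (i) are null, and its relation $\lhd$ contains
the closure in (ii). This gives necessity. Conversely, apply
Theorem~\ref{thm:main} to that closure and the class of objects isomorphic to
those in (i), and use the last assertion of Proposition~\ref{prop:necessity}.
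\end{proof}

\begin{example}[The least comparison]
Take $\Z=\varnothing$, and let $e\lhd m$ mean that $e$ or $m$ is invertible.
All six axioms are immediate, so every admissible system is induced by a form.
This applies to locally presentable categories with the
strong-epimorphism--monomorphism system \cite[Chapter~1]{AR}, and to
fibre-small topological categories over $\Set$ with surjections and initial
embeddings \cite[Section~21]{AHS}. The latter case is the second part of
\cite[Question~4.55]{DJN}.
\end{example}

\section{Greatest comparisons}

The homomorphism induction theorem of \cite{GJ} states that a zigzag induces a
morphism exactly when $\bot$ is chased forwards to $\bot$ and $\top$ is chased
backwards to $\top$. By Proposition~\ref{prop:order}, enlarging the comparison
preserves this property of a zigzag, as well as exactness of every sequence. A
form with the greatest comparison therefore contains all such instances of the
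homomorphism theorems that any form on the system can supply.

\subsection{The hereditary short five property}

A \emph{descendant} of a pair $(e,m)$ of steps at one object is a pair
obtained from it by finitely many, possibly zero, operations of two types:
taking residuals, $(e,m)\mapsto(e/a,m/a)$, and \emph{weakening},
$(e,m)\mapsto(d,n)$ with $d\le e$ and $m\le n$. Call a pair \emph{firm} if all
its descendants satisfy the two implications in (C5). By (C2), (C3) and (C5),
every pair belonging to a comparison is firm.

The following converse is analogous to the existence of a maximal exact
structure on an additive category \cite{SW,Rump}.

\begin{theorem}[The greatest comparison]\label{thm:greatest}
Let $\C$ have an admissible system such that pullbacks and pushouts of
quotients along embeddings exist, and these pullbacks are again quotients.
Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
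\item a pushout of an embedding along a quotient is an embedding;
\item a pushout square of two quotients remains a pushout when pulled back
along an embedding into its last vertex.
\end{enumerate}
Then the firm pairs, together with the objects at which every step is
invertible, form the greatest comparison. In particular, $\Ker e\le\Img m$
holds in some noetherian form inducing the system if and only if $(e,m)$ is
firm, and a single tight form has the exact sequences of all these forms.
\end{theorem}
\begin{proof}
Axioms (C1), (C2), (C3) and (C5) hold by construction, and every comparison is
contained in the proposed one. By Theorem~\ref{thm:main}, it remains to prove
(C6) and (C4).

\emph{Cancellation.}
A firm pair $(e,m)$ satisfies
\begin{equation}\label{eq:cancel}
 n/e\le m/e\implies n\le m,\qquad e/m\le d/m\implies e\le d.
\end{equation}
Indeed, let $k$ be the pullback of $m/e$ along $e$. Then $n\le k$ is equivalent
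to $n/e\le m/e$, so $m\le k$ and $k/e\cong m/e$. Applying
Lemma~\ref{lem:paste}(i) to $m\cong k;(m/k)$ shows that $(m/k)/(e/k)$ is
invertible. By firmness so is $m/k$, whence $k\le m$. This used only the
existence of the pullback, so the second implication is dual.

\emph{Axiom \textup{(C6)}.}
Let $(e,m)$ be firm. In each identity of \eqref{eq:dedekind}, one inequality
follows from monotonicity. Put $w=(m/e)\wedge(n/e)$, and pull back $e/n$ along
the inclusion of $w$ in $n/e$. As the pullback is a quotient, we obtain an
embedding $r\le n$ with $r/e\cong w$. By \eqref{eq:cancel}, $r\le m$. Thus
$w\le(m\wedge n)/e$, which proves the first identity. Under (a), the second is
dual.

Assume (b). Put $q=e\vee d$, and let $k\ge m$ be the pullback of $m/q$ along
$q$. Pull back the square of $e,d$ along $m/q$. The result is a pushout square
of quotients whose first two sides are $e/k$ and $d/k$. Hence
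$q/k\cong(e/k)\vee(d/k)$. Also $k/q\cong m/q$, so \eqref{eq:cancel} for the
firm pair $(e/d,m/d)$ gives $k/d\cong m/d$. Replacing $e,d,m$ by their
residuals along $k$ therefore leaves both sides of the desired identity
unchanged, and reduces us to the case where $dm$ is a quotient. In that case
write $(e/m)\vee(d/m)=hdm$ with $h$ a quotient. Then $e/m\le(hd)/m$, so
$e\le hd$ by \eqref{eq:cancel}. Consequently $e\vee d\le hd$ and
$(e\vee d)/m\le hdm$, as required.

\emph{Axiom \textup{(C4)}.}
Let $\mathcal B$ consist of the pairs $(d,m)$ for which there is a witness $e$
such that $(e,m)$ and $(d/e,m/e)$ are firm. This class is closed under
weakening, with the same witness. For any step $a$ we have
\[
 (m/a)/(e/a)\cong(m/e)/(a/e),\qquad (d/a)/(e/a)\le(d/e)/(a/e).
\]
The first formula is \eqref{eq:cube}, now available for firm pairs. The
second, after composition with $e/a$, reads $(e/a)\vee(d/a)\le(e\vee d)/a$.
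Thus $(d/a,m/a)\in\mathcal B$, with witness $e/a$.

Every $(d,m)\in\mathcal B$ satisfies (C5). If $m/d$ is invertible, then so is
$(m/e)/(d/e)\cong(m/d)/(e/d)$; firmness then makes $m/e$, and hence $m$,
invertible. If $d/m$ is invertible, then so is $(d/e)/(m/e)\cong(d/m)/(e/m)$,
by (C6). Hence $d/e$ is invertible and $d\le e$. Now $(d,m)$ is a descendant
of $(e,m)$, so $d$ is invertible.

It follows that all members of $\mathcal B$ are firm, which is the first half
of (C4). The argument used only (C6) and the definition of firmness, both
self-dual, so it also gives the second half.
\end{proof}

\begin{corollary}\label{cor:examples}
The conclusion of Theorem~\ref{thm:greatest} holds for finitary many-sorted
varieties with surjections and injections, and for Grothendieck toposes with
epimorphisms and monomorphisms. It also holds, with surjections and initial
embeddings, for the topological categories having injective initial tests in
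the sense of \cite[Definition~4.2]{DJN}. These include topological,
measurable, approach and extended pseudometric spaces.
\end{corollary}
\begin{proof}
All these categories are complete and cocomplete, their systems are
admissible, and their quotients are stable under pullback. Colimits in a topos
are stable under pullback, which gives (b). In a variety, pullbacks and
pushouts of two surjections are computed on the carriers
\cite[Proposition~3.19]{DJN}, so (b) is inherited from $\Set$. In the
topological case, initial embeddings are stable under all pushouts
\cite[Proposition~4.50]{DJN}, which gives (a).
\end{proof}

\subsection{Topological spaces}

\begin{proposition}
Let $e:X\to Y$ be a continuous surjection and $m:S\to X$ the inclusion of a
proper subspace. There is a noetherian form on $\Top$, inducing continuous
surjections and topological embeddings, with $\Ker e\le\Img m$ if and only if
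$X$ has the initial topology for $e$ and $e^{-1}(e(x))=\{x\}$ for every
$x\notin S$.
\end{proposition}
\begin{proof}
We determine the firm pairs. Let $\sigma_e$ be the family of inverse images
under $e$ of open sets. For quotients of $X$ we have
$\sigma_{e\vee d}=\sigma_e\cap\sigma_d$, and the underlying equivalence
relation of $e\vee d$ is the join of those of $e$ and $d$. Hence the pairs in
the statement, together with those for which $S=X$, are closed under residuals
along quotients. They are clearly closed under restriction to subspaces and
under weakening. They satisfy (C5), since $e(S)=Y$ forces $S=X$ and an initial
bijection is a homeomorphism. So they are firm.

Conversely, let $(e,m)$ be firm, let $x\notin S$, and let $y\ne x$. The space
$S\cap\{x,y\}$ has at most one point, so all its quotients are invertible. By
firmness, $e$ restricts to an embedding of $\{x,y\}$. In particular,
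$e(x)\ne e(y)$. Suppose that some open set $U$ is not in $\sigma_e$. Let $d$ be
the identity function to $X$ with the topology $\{\varnothing,U,X\}$. The pair
$(e/d,m/d)$ is firm, and the codomain of $e/d$ is indiscrete. Choose $y$ so
that exactly one of $x,y$ lies in $U$. Then $e/d$ does not restrict to an
embedding of $\{x,y\}$, contrary to what we have just shown for firm pairs.
\end{proof}

\subsection{Pointed categories}

In a pointed category with a proper factorization system, call $(e,m)$ an
\emph{extension} if $m$ is the categorical kernel of $e$ and $e$ is the
cokernel of $m$. Properness gives $m\in\M$ and $e\in\E$. The next criterion
applies, in particular, to every pointed variety. Groups and pointed sets both
satisfy it.

\begin{corollary}
Let $\C$ be pointed and satisfy the hypotheses of Theorem~\ref{thm:greatest}.
There is a noetherian form inducing the given system, whose short exact
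sequences are precisely the extensions, if and only if:
\begin{enumerate}
\item $(e/a,m/a)$ is an extension for every extension $(e,m)$ and step $a$;
\item if $(e,m)$ and $(e',m')$ are extensions with $fm=m'$ and $e'f=e$, then
$f$ is invertible.
\end{enumerate}
\end{corollary}
\begin{proof}
In any form, a short exact sequence $(e,m)$ is an extension. Indeed, the end
$Z$ of $m/e$ is null, so the split monomorphism $0\to Z$ is invertible. Thus
$em=0$ and $0$ is null. If $ef=0$, then $\Img f\le\Ker e=\Img m$, so $f$
factors uniquely through $m$. The cokernel property is dual.

If all extensions are short exact, then (i) follows from
Lemma~\ref{lem:transport}. In (ii) we have $\Ker f\le\Ker e=\Img m$ and
$m^*\Ker f=\Ker m'=\bot$, so $\Ker f=\bot$. Dually $\Img f=\top$, and $f$ is
invertible.

Conversely, assume (i) and (ii). By (i) and monotonicity, every descendant of
an extension is a weakening $(d,n)$ of some extension $(e,m)$. If $n/d$ is
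invertible, then so is $n/e$. We may then take $e/n=en$ and $n(m/n)=m$, so
(ii), applied to $(e/n,m/n)$ and $(e,m)$, makes $n$ invertible. The other half
of (C5) is dual. Hence extensions are firm. Every step at $0$ is invertible,
so extensions are short exact in the form of Theorem~\ref{thm:greatest}.
\end{proof}

\subsection{Why a stability condition is needed}

\begin{counterexample}
There is a finite lattice with a factorization system which satisfies all
hypotheses of Theorem~\ref{thm:greatest} except the alternative (a) or (b),
and which has no greatest comparison.
\end{counterexample}
\begin{proof}
Let $D=\{0,k,u,v,1\}$ be the lattice with three atoms $k,u,v$. Obtain $L$ by
adding an element $w$ with $u,v<w<1$, incomparable with $k$. Let $\C$ be the
lattice $(L\times\{0,1\})\setminus\{(w,1)\}$. Let $\E$ consist of the arrows
that fix the second coordinate and $\M$ of those that fix the first. This is
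an admissible proper factorization system. The pullback of $(x,1)\to(y,1)$
along $(y,0)\to(y,1)$ is the quotient $(x,0)\to(y,0)$.

A pair in which neither step is invertible consists of $(x,1)\to(y,1)$ and
$(x,0)\to(x,1)$, with $x<y$ in $D$. Denote it by $[x,y]$. Its residuals either
contain an invertible step or have the form $[z,y\vee z]$ with $z\ge x$. It
satisfies (C5). It satisfies the first identity in \eqref{eq:dedekind},
because subobjects form chains. It satisfies the second exactly when $y\vee z$
is the same in $D$ and in $L$ for all $z\ge x$ in $D$. This fails precisely
for $[0,u]$ and $[0,v]$.

Adjoin to the least comparison either
\[
 \{[0,k],[u,1],[v,1]\}\qquad\text{or}\qquad\{[k,1]\}.
\]
In each case (C2) and (C3) hold. The first half of (C4) holds because no listed
interval begins where another in the same list ends. The second holds because
$(x,1)$ has only one proper subobject. Thus both are comparisons. By (C4), a
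comparison containing both $[0,k]$ and $[k,1]=[k,k\vee u]$ would contain
$[0,u]$, contrary to (C6).
\end{proof}

\section{Exact sequences and the limits of transfer}

We finish by showing that Theorem~\ref{thm:main} cannot be obtained by
transfer from sets, from spaces, or from any form with modular fibres. Recall
that the pullback $T^*\F$ of a form $\F$ along a functor $T$ has the fibre of
$TX$ over $X$, and the transports of $Tf$ along $f$.

\begin{proposition}\label{prop:set}
Let $\F$ be a noetherian form on $\Set$ or $\Top$ inducing surjections and the
usual embeddings. If $T^*\F$ is noetherian, then the quotient in each of its
short exact sequences is invertible.
\end{proposition}
\begin{proof}
A null object of $\F$ has no proper subobjects, so it is empty. If
$\Img m=\Ker e$, the middle object in the factorization of $T(em)$ is null.
The domain of $Tm$ maps to it, so it is also empty and null. Hence
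$\Ker e=\Img m=\bot$.
\end{proof}

The category of loops is semi-abelian, so its subloop form is noetherian and
has all extensions short exact \cite{JVN}. In another form with this property,
a join of images need not be the image of the generated subloop. Enough joins
are nevertheless forced. We use the theorem of Sachs \cite{Sachs} that an
identity holding in every finite partition lattice holds in all lattices.

\begin{theorem}[No identity survives]\label{thm:loops}
Let $\F$ be a noetherian form on the category of loops which induces
surjections and injections, and in which every extension is short exact. Then
every finite partition lattice is a homomorphic image of a sublattice of a
fibre of $\F$. Consequently, a lattice identity holding in all fibres of $\F$
holds in all lattices.
\end{theorem}
\begin{proof}
Let $I$ be a finite set with at least three elements, and let $\Eq(I)$ be its
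lattice of equivalence relations. Take a point $c_{ij}$ for each two-element
subset $\{i,j\}$ of $I$. Label it by the equivalence relation $\ell(c_{ij})$
generated by $(i,j)$. Call the sets $\{c_{ij},c_{jk},c_{ik}\}$ triples. Two
distinct points lie in at most one triple, and in each triple every label is
below the join of the other two.

We apply the usual free completion of a partial Steiner triple system. For
each pair of distinct points $x,y$ lying in no triple, adjoin a new point $z$
and the triple $\{x,y,z\}$, and put $\ell(z)=\ell(x)\vee\ell(y)$. Repeat this
countably many times. Both properties persist, and in the union every pair
lies in a triple. Adjoin a unit $1$, put $xx=1$, and put $xy=z$ for each triple
$\{x,y,z\}$. This defines a loop $X$ in which both divisions coincide with
multiplication.

For $R\in\Eq(I)$, the set $X_R=\{1\}\cup\{x:\ell(x)\le R\}$ is a subloop, and
$X_{R\wedge R'}=X_R\cap X_{R'}$. In $\Lambda_X$, let $A_{ij}$ be the image of
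the inclusion of $\{1,c_{ij}\}$, and put
\[
 \alpha(R)=\bigvee\{A_{ij}:i\ne j,\ iRj\},\qquad
 \beta(R)=\Img(X_R\to X).
\]
By Lemma~\ref{lem:basic}, $\beta$ preserves binary meets. Moreover,
$\alpha(R)\le\beta(R')$ exactly when $R\le R'$.

The subloop $V=\{1,c_{ij},c_{jk},c_{ik}\}$ is a Klein four-group. By
hypothesis, the image of $\{1,c_{ij}\}$ in $\Lambda_V$ is the kernel of
$V\to V/\{1,c_{ij}\}$. This quotient is surjective on $\{1,c_{jk}\}$, so by
(N1) the images of these two subgroups have join $\top$ in $\Lambda_V$. Taking
direct images in $X$ gives $A_{ik}\le A_{ij}\vee A_{jk}$. By induction along
paths, $\alpha$ preserves binary joins.

The intervals $[\alpha(R),\beta(R)]$ are nonempty and pairwise disjoint. If $S$
lies in the interval of $R$ and $S'$ in that of $R'$, then $S\vee S'$ and
$S\wedge S'$ lie in the intervals of $R\vee R'$ and $R\wedge R'$. The union of
the intervals is therefore a sublattice mapping homomorphically onto $\Eq(I)$.
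The last assertion follows from Sachs's theorem.
\end{proof}

Every noetherian form can thus be replaced by a tight form with the same exact
sequences, whereas the modular replacement of \cite[Theorem~3.23]{DJN} must
sometimes lose exact sequences, however it is constructed. We do not know the
answer to the following.

\begin{question}
Is there an intrinsic description of the comparisons that are realized by
noetherian forms with modular fibres?
\end{question}

\end{document}
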